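\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbf{E}}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\begin{titlepage}
\title{Exact Trajectories of a Generic Classical System Coupled to
Quantum Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We derive exact joint dynamics for an anharmonic classical system coupled
nonlinearly to an arbitrary quantized system. The classical coordinates move
along deterministic trajectories, under a force given in closed form. Their
ensemble reproduces the antinormally ordered expectation values of the fully
quantized theory. We prove that the trajectories exist, are unique and are
stable, for finitely or infinitely many modes. Their mean square speed never
exceeds its classical value. They obey the conditional mean-field equations
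up to a root mean square error of $\sqrt\hbar/2$ times the second derivatives
of the Hamilton function, however nonclassical the state is. No other choice
of trajectories improves these constants.
\end{abstract}
\end{titlepage}

{\it Introduction\/.}
A theory of coupled classical and quantum systems must say how the classical
coordinates move under the quantum backreaction. The canonical proposal
\cite{Ale} does not keep probabilities positive \cite{BouTra}. Completely
positive hybrid equations \cite{Opp} do, but they contain decoherence and
diffusion which the closed quantum system does not have.
Di\'osi \cite{Dio} obtained from coherent states an equation that he called
{\it true\/}, since its predictions are those of the fully quantized system.
Its classical coordinates follow Hamilton's equations, with the force averaged
in a conditional quantum state. The classical system had to be harmonic and
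the coupling linear. The generic case was left open.

Di\'osi, Gisin and Strunz \cite{DGS} extended the exact equation of the hybrid
{\it density\/} to generic Hamiltonians. They obtained a {\it flow\/} only from
its first order truncation, which is exact in the harmonic, linear case.
For a system without a quantum partner, the current of the Husimi function is
known as a series of derivatives \cite{Sko,TyaFri}. The same series occurs for
the lowest Landau level \cite{LLL}. Division by the density turns it into a
formal velocity, which is singular at the zeros of the density. We know of no
bound on this velocity for general states, and of no proof that it generates
trajectories. The linear flow has been interpreted as a hidden-variable theory
\cite{GamWis}, but we have not found a proof of its existence and uniqueness
for infinitely many modes either. Time-symmetric stochastic trajectories
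\cite{Dru} have not been shown to represent all states \cite{FriTya}.

In this Letter we solve the generic case. The currents of Ref.~\cite{Dio} are
replaced by a certain resolvent acting on the classical force. This form of
the backreaction needs no expansion. It yields sharp bounds on the motion, and
these bounds allow us to construct the trajectories.

\medskip
{\it The model.\/}
We call the subsystem to be described classically the {\it field\/}. It has
finitely or countably many complex coordinates $\alpha_n$. The other
subsystem, the {\it atom\/}, has an arbitrary separable Hilbert space. Mixed
states are included by absorbing a purifying system into the atom. We set
$\hbar=1$ and write $\partial_n=\partial/\partial\alpha_n$,
$\partial_n^*=\partial/\partial\alpha_n^*$.

Consider functions $u(\alpha)$ whose values are atomic vectors, with scalar
product and measure
\[
(u,u')=\int u^\dagger u'\,d\gamma,\qquad
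d\gamma=\prod_n e^{-|\alpha_n|^2}\frac{d^2\alpha_n}{\pi}.
\]
The corresponding norm is $\|u\|$, while $|u|$ is the norm at a given point.
Two mutually commuting sets of canonical boson operators act on this space:
\begin{equation}
a_n=\partial_n^*,\quad a_n^\dagger=\alpha_n^*-\partial_n,\qquad
b_n=\partial_n,\quad b_n^\dagger=\alpha_n-\partial_n^*. \tag{1}
\end{equation}
Their joint number states are the complex Hermite polynomials, which form a
basis. We define
\begin{equation}
N=\sum_n a_n^\dagger a_n,\qquad M=\sum_n b_n^\dagger b_n,\qquad
\|u\|_1^2=\bigl(u,(1+N+M)u\bigr). \tag{2}
\end{equation}
Thus $\|u\|_1$ is the Sobolev norm containing all first derivatives.
The states of the fully quantized system are the Bargmann functions $\vp$
\cite{Bar}, characterized by $b_n\vp=0$ for all $n$. Let $P$ project onto them,
i.e., onto $M=0$. The $a_n$ are the physical field operators. The $b_n$ are
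auxiliary, like the extra modes of Ref.~\cite{GamWis}.

The dynamics is specified by a Hamilton function $h_t(\alpha)$ whose values
are Hermitian atomic operators. We quantize it in antinormal order. Since
$\alpha_n=a_n+b_n^\dagger$ and $\alpha_n^*=a_n^\dagger+b_n$, this amounts to
multiplication by $h_t$ followed by $P$. The Schr\"odinger equation is
\begin{equation}
i\dot\vp_t=P\,h_t\vp_t,\qquad \|\vp_t\|=1. \tag{3}
\end{equation}
Every polynomial Hamiltonian has this form, but $h_t$ need not be polynomial
or analytic. The free motion of the atom and of the field may be removed by
the interaction picture. The model of Ref.~\cite{Dio} is then
$h_t=\sum_n(\alpha_n^*j_n(t)+\alpha_nj_n^\dagger(t))$.
We abbreviate $h_n=\partial_nh$ and $h_{nk}=\partial_n\partial_kh$.
Because $\partial_n\vp=0$, we have $h_n\vp=b_n(h\vp)$ and
$h_{nk}\vp=b_kb_n(h\vp)$. These relations serve as definitions if $h$ is not
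smooth or has unbounded values.

Our only assumption is that the solution is {\it admissible\/} on the time
interval considered:
\begin{equation}
\int_0^T\bigl(\|\vp_t\|_1^2+\|h_t\vp_t\|_1^2\bigr)\,dt<\infty. \tag{4}
\end{equation}
Here are three sufficient conditions.
\begin{itemize}
\item[(a)] There are finitely many modes, the operator norms of $h$ and $h_n$
are polynomially bounded, and all moments of $N$ stay bounded on $[0,T]$.
\item[(b)] There are any number of modes, the operator norms satisfy
$\sup_{t,\alpha}(|h|^2+\sum_n|h_n|^2)<\infty$, and $\|\vp_0\|_1<\infty$.
Then $h$ and $P$ are bounded in the norm $\|\cdot\|_1$, so the Dyson series
converges in that norm.
\item[(c)] The coupling is linear, $j_n(t)=g_ne^{i\omega_nt}J(t)$ with $J$
uniformly bounded and $\sum_n|g_n|^2<\infty$, and $\vp_0$ has at most $n_0$
quanta. The $r$th Dyson term has at most $n_0+r$ quanta and norm at most
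$(Ct)^r\sqrt{(n_0+r)!}/r!$. All moments of $N$ are therefore bounded, and
$\|h\vp\|_1\le C'\|(1+N)\vp\|$.
\end{itemize}

\medskip
{\it Conditional quantum state.\/}
We adopt the interpretation of Ref.~\cite{Dio}. The field coordinates are
random, with the Husimi distribution $w$, and $\vp(\alpha)$ is the unnormalized
state of the atom given these coordinates:
\begin{equation}
dw=|\vp|^2d\gamma,\qquad
\langle F\rangle_\alpha=\frac{\vp^\dagger F\vp}{|\vp|^2}. \tag{5}
\end{equation}
Let $\E$ denote the mean over $w$. For a function $F(\alpha)$ with values in
the atomic operators, the quantum expectation value of its antinormally
ordered version is
\begin{equation}
(\vp,PF\vp)=(\vp,F\vp)=\E\langle F(\alpha)\rangle_\alpha . \tag{6}
\end{equation}
Hence any ensemble of trajectories which has the distribution $w_t$ at each
time $t$ gives the exact values of all these observables.

\medskip
{\it Equation of motion.\/}
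The operator $b_n$ lowers $M$ by one. On each eigenspace of $M$ one therefore
checks the identity
\begin{equation}
1-P=\sum_nb_n^\dagger\,(1+M)^{-1}\,b_n . \tag{7}
\end{equation}
This is the Gaussian case of the solution formula behind H\"ormander's $L^2$
estimate for the $\bar\partial$-equation \cite{Hor}. We apply it to $h\vp$ and
introduce
\begin{equation}
G_n=(1+M)^{-1}\,h_n\vp . \tag{8}
\end{equation}
The Schr\"odinger equation (3) becomes
\begin{equation}
\dot\vp=-ih\vp+i\sum_n(\alpha_n-\partial_n^*)\,G_n . \tag{9}
\end{equation}
The first term evolves the atom in the external field $\alpha$. The second
contains the whole backreaction.

For $d<\infty$ modes, $G_n$ is an explicit average of $h_n\vp$ over the
neighbourhood of $\alpha$:
\begin{equation}
G_n(\alpha)=\int_0^1\!ds\int
\exp\Bigl[-\frac{(\beta^*-\alpha^*)\cdot(\beta-s\alpha)}{1-s}\Bigr]
(h_n\vp)(\beta)\prod_{k=1}^d\frac{d^2\beta_k}{\pi(1-s)} . \tag{10}
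\end{equation}
Indeed, $(1+M)^{-1}=\int_0^1s^Mds$. Both $s^M$ and the inner integral are
bounded operators which map $e^{\lambda\cdot\alpha+\mu\cdot\alpha^*}$ to
$e^{s\lambda\cdot\alpha+\mu\cdot\alpha^*+(1-s)\lambda\cdot\mu}$, and these
exponentials span a dense set.

Still for finitely many modes, put $\rho=e^{-|\alpha|^2}\vp\vp^\dagger$ and
$\Gamma_n=e^{-|\alpha|^2}G_n\vp^\dagger$. As $\partial_n^*\vp^\dagger=0$,
Eq.~(9) gives the equation of the hybrid density:
\begin{equation}
\dot\rho=-i[h,\rho]-i\sum_n\partial_n^*\Gamma_n
+i\sum_n\partial_n\Gamma_n^\dagger . \tag{11}
\end{equation}
For linear coupling $h_n\vp=j_n^\dagger\vp$ has $M=0$. Then
$\Gamma_n=j_n^\dagger\rho$, and we recover the equation of Ref.~\cite{Dio}.
For polynomial $h$ we may use the normally ordered expansion
$(1+M)^{-1}=\sum_r(-1)^r:\!M^r\!:/(r+1)!$. It gives
\[
\Gamma_n=\sum_{r\ge0}\frac1{(r+1)!}\sum_{k_1,\dots,k_r}
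\partial^*_{k_1}\cdots\partial^*_{k_r}\bigl(h_{nk_1\dots k_r}\,\rho\bigr),
\]
and Eq.~(11) becomes the operator-valued version of the known series
\cite{TyaFri,LLL}.

We return to any number of modes. Let $f$ be a real $C^1$ function of finitely
many coordinates, bounded together with its gradient. From Eq.~(3),
$d(\E f)/dt=2\Im(f\vp,Ph\vp)$. We insert $Ph\vp=h\vp-\sum_nb_n^\dagger G_n$.
The product $(f\vp,h\vp)$ is real, and $b_n(f\vp)=(\partial_nf)\vp$.
What remains is the continuity equation
\begin{equation}
\frac{d}{dt}\E f=2\Re\sum_n\E\bigl[(\partial_nf)\,v_n\bigr], \tag{12}
\end{equation}
whose velocity defines our equation of motion:
\begin{equation}
\dot\alpha_n=v_n(t,\alpha)\equiv-i\,\frac{G_n^\dagger\vp}{|\vp|^2}. \tag{13}
\end{equation}
The velocity may diverge at the zeros of $\vp$. Nevertheless, we prove the
following in the Appendix.

{\it For every admissible solution there is exactly one probability law on
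paths which solve Eq.~(13) on $[0,T]$ and have the distribution $w_t$ at each
time. Under this law the whole path is a function of its initial point.}

By Eq.~(6), the pair (9), (13) is thus a true dynamics for a generic classical
system. Its only randomness lies in the initial coordinates.

\medskip
{\it Discussion.\/}
We compare Eq.~(13) with the conditional mean-field law of
Refs.~\cite{Dio,DGS}, whose velocity is
\[
v_n^0=-i\langle\partial_n^*h\rangle_\alpha
=-i\,\frac{(h_n\vp)^\dagger\vp}{|\vp|^2}.
\]
The denominators cancel in mean squares. For any $u$, the Schwarz inequality
gives $\E\,\bigl|u^\dagger\vp/|\vp|^2\bigr|^2\le\|u\|^2$.
Take first $u=G_n$. Since $(1+M)^{-1}$ is a contraction,
\begin{equation}
\E|v_n|^2\le\|h_n\vp\|^2=\E\langle h_n^\dagger h_n\rangle_\alpha . \tag{14}
\end{equation}
For a number-valued $h$, the right side is the mean square of the Hamiltonian
velocity. {\it In mean square, no mode moves faster than it would
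classically.}

Take next $u=h_n\vp-G_n=M(1+M)^{-1}h_n\vp$. This is orthogonal to $\vp$, so
$v_n-v_n^0$ has zero mean. Moreover $M^2/(1+M)^2\le M/4$, and
$(h_n\vp,Mh_n\vp)=\sum_k\|h_{nk}\vp\|^2$. Hence
\begin{equation}
\E|v_n-v_n^0|^2\le\frac14\sum_k\E\langle h_{nk}^\dagger h_{nk}\rangle_\alpha .
\tag{15}
\end{equation}

To restore $\hbar$, let $z=\sqrt\hbar\,\alpha=(q+ip)/\sqrt2$, and let
${\cal H}(z)=\hbar h$ be the energy. We write ${\cal H}_{nk}$ for
$\partial^2{\cal H}/\partial z_n\partial z_k$. {\it The exact trajectories obey}
\begin{equation}
\dot z_n=-i\Bigl\langle\frac{\partial{\cal H}}{\partial z_n^*}\Bigr\rangle_z+r_n,
\qquad \E r_n=0,\qquad
\E|r_n|^2\le\frac\hbar4\sum_k
\E\langle{\cal H}_{nk}^\dagger{\cal H}_{nk}\rangle_z . \tag{16}
\end{equation}
This holds for all admissible states, including macroscopic superpositions.
No noise, smoothness of $w$ or weakness of the coupling is assumed. If the
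second derivatives are bounded, the estimate is uniform in time. Only the
modes directly coupled to the $n$th one enter the sum, so for local
interactions it is also uniform in the size of the system.

As an application, let ${\cal H}$ be number-valued, with finitely many modes.
Suppose that its Hamiltonian vector field has Lipschitz constant $\Lambda$, and
that $\sum_{n,k}|{\cal H}_{nk}|^2\le\kappa^2$. Let $z^{\rm cl}_t$ be the
classical orbit starting at $z_0$. Gronwall's inequality gives
$\sup_{s\le t}|z_s-z_s^{\rm cl}|\le\int_0^te^{\Lambda(t-s)}|r(s,z_s)|\,ds$.
Eq.~(16) and Minkowski's inequality then yield
\begin{equation}
\Bigl(\E\sup_{s\le t}|z_s-z^{\rm cl}_s|^2\Bigr)^{1/2}
\le\frac{\kappa\sqrt\hbar}{2}\,\frac{e^{\Lambda t}-1}{\Lambda}. \tag{17}
\end{equation}
Bounds of order $\sqrt\hbar\,e^{Ct}$ on transport distances between quantum and
classical distributions at a fixed time are known, for other quantization
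rules \cite{GolPau,CotHer}. The bound (17) concerns whole paths, and it
vanishes both at $t=0$ and for harmonic motion.

\medskip
{\it Optimality.\/}
A density does not determine its velocity, so one may ask whether other
trajectories do better. Fix an instant and a finite number of modes. We call a
field $\tilde v$ with $\E|\tilde v|^2<\infty$ {\it true\/} in the state $\vp$ if
\begin{equation}
2\Re\sum_n\E\bigl[(\partial_nf)\,\tilde v_n\bigr]=2\Im(f\vp,H\vp) \tag{18}
\end{equation}
for all real, compactly supported $C^1$ functions $f$. Here $H=Ph$ is the
quantum Hamiltonian. Our $v$ is true. We assume that $h$ is $C^2$, with
operator norms of polynomial growth up to the second derivatives. We shall use
the coherent product states
$\vp_\beta=e^{\beta\cdot\alpha^*-|\beta|^2/2}\xi$, where $\xi$ is an atomic unit
vector. For these states and their finite superpositions $w$ has Gaussian
tails. A cutoff then extends Eq.~(18) to the bounded, polynomial and
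exponential functions $f$ used below.

The constant in Eq.~(14) is attained by $h=\lambda\cdot\alpha^*+{\rm c.c.}$
with numbers $\lambda_n$, since every true field then has
$\E\tilde v=-i\lambda$.

As for Eq.~(15), put $s_{nk}=\E\langle h_{nk}\rangle_\alpha$ and
$\zeta=\alpha-\beta$. In the state $\vp_\beta$ we have
$\zeta_k\vp_\beta=b_k^\dagger\vp_\beta$, a vector with $M=1$. Therefore
\[
\E\bigl[\zeta_k(v_n-v_n^0)\bigr]
=i\bigl(M(1+M)^{-1}h_n\vp_\beta,\,b_k^\dagger\vp_\beta\bigr)
=\tfrac i2\,s_{nk}^* .
\]
We use Eq.~(18) for the real and imaginary parts of
$f=\sum s_{nk}\zeta_n\zeta_k$. It shows that
$\sum s_{nk}\E[\zeta_k\tilde v_n]$ is the same for all true fields. Hence
$\sum s_{nk}\E[\zeta_k(\tilde v_n-v_n^0)]=\frac i2\sum|s_{nk}|^2$.
Since $\E[\zeta_k\zeta_l^*]=\delta_{kl}$, the Schwarz inequality shows that
{\it every true field in a coherent product state satisfies}
\begin{equation}
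\sum_n\E|\tilde v_n-v_n^0|^2\ge
\frac14\sum_{n,k}\bigl|\E\langle h_{nk}\rangle_\alpha\bigr|^2 . \tag{19}
\end{equation}
This meets the upper bound (15) for every number-valued quadratic $h$. For a
general number-valued ${\cal H}$ the two bounds agree to leading order as
$\hbar\to0$, in a coherent state centred at any fixed point $z$.

It also follows that {\it the mean-field law is true in all coherent product
states if and only if $h_{nk}\equiv0$.} Sufficiency is Eq.~(15). Conversely,
Eq.~(19) forces the Gaussian convolution of $\xi^\dagger h_{nk}\xi$ to vanish
for all $\beta$ and $\xi$. Such a convolution is injective on functions of
polynomial growth, so $h_{nk}=0$. The exact class thus consists of the linear
couplings together with the terms $\alpha_n^*K_{nk}\alpha_k$, where the $K_{nk}$
are atomic operators.

Nor can the mean square in Eq.~(14) be replaced by a pointwise bound.
{\it True fields with $|\tilde v|\le c$, for a single constant $c$, exist in
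all coherent product states only if $h$ is affine in $\alpha,\alpha^*$.}
To see this, define the entire function
\[
A(\mu,\nu)=e^{-\mu\cdot\nu}\int\xi^\dagger h\,\xi\;
e^{\mu\cdot\alpha+\nu\cdot\alpha^*}d\gamma ,
\]
and take $f=e^{\lambda^*\cdot\alpha+\lambda\cdot\alpha^*}$. We have
$Pf\vp_\beta=e^{\lambda^*\cdot(\beta+\lambda)+\lambda\cdot\alpha^*}\vp_\beta$,
which gives $(f\vp_\beta,H\vp_\beta)=A(\beta^*+\lambda^*,\beta)\,\E f$.
The left side of Eq.~(18) is at most $2c|\lambda|\,\E f$ in modulus. As $\beta$
and $\lambda$ are arbitrary,
\begin{equation}
|\Im A(\mu,\nu)|\le c\,|\mu-\nu^*|\qquad\text{for all }\mu,\nu . \tag{20}
\end{equation}
By the Borel--Carath\'eodory inequality $A$ is affine. But $A(\beta^*,\beta)$ is
the Gaussian convolution of $\xi^\dagger h\xi$, so $h$ is affine too.
Conversely, linear coupling through bounded currents has the bounded velocity
$-i\langle j_n\rangle_\alpha$. This property therefore characterizes the model
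of Ref.~\cite{Dio}.

Finally, some restriction on the quantum Hamiltonian is necessary. Take one
mode, no atom, and $H=V(\hat q)$ with a bounded potential $V$. {\it If all
superpositions of two coherent states have true fields with
$\E|\tilde v|^2\le c^2$, then $V$ agrees almost everywhere with an entire
function.} Consider the state proportional to
$\vp=\vp_{-iy}+e^{i\theta}\vp_{iy}$, with $y>1$, and put
$\epsilon=e^{-(y-1)^2/2}$. Let $f$ be a smooth function of $\Im\alpha$ rising
from $0$ to $1$ on $[-1,1]$. The Gaussian tails give
$\|f\vp-e^{i\theta}\vp_{iy}\|\le2\epsilon$, and
$\E|\partial f|^2=O(\epsilon^2)$. Eq.~(18) then implies
$\Im[e^{-i\theta}(\vp_{iy},H\vp_{-iy})]=O(\epsilon)$ for all $\theta$, that is,
\[
\int V(q)\,e^{-q^2-2\sqrt2\,iyq}\,dq=O\bigl(e^{-(y-1)^2/2}\bigr).
\]
Complex conjugation covers negative $y$. The Fourier transform of
$V(q)e^{-q^2}$ thus has Gaussian decay, which proves the claim. Antinormal
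ordering supplies smoothing of just this kind, even when $h$ itself is rough.

\medskip
{\it Summary, outlook.\/}
Equations (8), (9) and (13) couple a generic classical system to a quantum
system without approximation. They determine unique trajectories, even for
infinitely many modes, and the trajectories obey the conditional Hamilton
equations with the optimal error (16). Case (c) covers the deterministic shift
of the noise on which nonlinear non-Markovian quantum state diffusion rests
\cite{NMQSD,GamWis}.

The construction has limits. The Hamiltonian must have an antinormal form,
which excludes, e.g., a nonzero compactly supported $V(\hat q)$. As in
Refs.~\cite{Dio,DGS}, Eq.~(11) is meant for densities that come from quantum
states, not for arbitrary hybrid densities. The exact predictions are the
equal-time values (6); the paths are not records of a monitored field.
The velocity depends on the whole state, as in Bohm's theory. There is
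therefore no conflict with Bell's theorem, and the question of
Ref.~\cite{FriTya}, which concerns a state-independent stochastic law, is not
answered here. We expect that the curved version of Eq.~(7) will allow a
similar treatment of classical spins.

\vskip .5truecm
{\it Appendix: Existence, uniqueness and stability of trajectories.\/}
We need two published results.

(i) The superposition principle in $\mathbb R^\infty$ (Ref.~\cite{AmbTre},
Sec.~7). Let $w_t$ be a weakly continuous family of probability measures, and
$v$ a Borel field whose components are integrable for $dw_t\,dt$. Suppose that
Eq.~(12) holds for the functions $f$ specified there. Then some probability
law on paths with absolutely continuous components is concentrated on the
solutions of $\dot\alpha=v$ and has the marginals $w_t$.

(ii) The Gaussian Lusin--Lipschitz estimate \cite{ABT}, of which a special case
suffices. There is a constant $C$, independent of the number of variables,
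such that every polynomial $u$ in the $\alpha_n,\alpha_n^*$ has a function
$g\ge0$ with $\|g\|\le C\|u\|_1$ and
\begin{equation}
|u(\alpha)-u(\alpha')|\le|\alpha-\alpha'|\,\bigl(g(\alpha)+g(\alpha')\bigr)
\tag{21}
\end{equation}
for all $\alpha,\alpha'$ outside a $\gamma$-null set. Here $|\alpha-\alpha'|$ is
the $\ell^2$ distance.

Write $G=(G_1,G_2,\dots)$, $Y=(\vp,G)$ and $\|u\|_T^2=\int_0^T\|u_t\|^2dt$. We
choose versions of these functions that are Borel in $(t,\alpha)$, and put
$v=0$ where $\vp=0$. If $u$ has the eigenvalues $M=m\ge1$ and $N=l$, then
\[
\sum_n\|(1+M)^{-1}b_nu\|_1^2=\frac{m+l}{m}\,\|u\|^2\le\|u\|_1^2 .
\]
Different eigenspaces contribute orthogonally, so $\|G\|_1\le\|h\vp\|_1$.
By Eq.~(4), $\int_0^T\|Y_t\|_1^2dt$ is finite.

The state $\vp_t$ is continuous in norm, hence $w_t$ is weakly continuous. Also
$\int_0^T\E|v|^2dt\le\|G\|_T^2$. So (i) provides a law with the required
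properties. Almost every one of its paths has an absolutely continuous
displacement $\alpha_t-\alpha_0$ in $\ell^2$. This proves existence.

Next we extend Eq.~(21) to $Y_t$. For a vector-valued polynomial we apply (ii)
to each component and use Minkowski's inequality, with $g=(\sum_ig_i^2)^{1/2}$.
Step functions of $t$ with such polynomial values are dense for the norm
$(\int_0^T\|\cdot\|_1^2dt)^{1/2}$. Hence $Y$ is the sum of a series of them
whose norms are summable, and the series converges almost everywhere. We add
the corresponding functions $g$, and set the sum to $+\infty$ on the
exceptional null sets. The result is a Borel function $g_t(\alpha)$ with
$\|g\|_T<\infty$, for which Eq.~(21) holds with $u=Y_t$ wherever $g_t$ is finite
at both points.

To prove uniqueness we use the logarithmic functional of Crippa and De~Lellis
\cite{CriDeL}. The uniqueness theorem of Ref.~\cite{ABT} does not apply
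directly, because $v$ is a singular quotient and $w_t$ need not have a bounded
density relative to $\gamma$. The next inequality removes both difficulties.
Consider any two values $Y=(\vp,G)$ and $Y'=(\vp',G')$ with $\vp,\vp'\ne0$. Let
$v,v'$ be the velocities (13) formed from them, and put $U=|G|/|\vp|$,
$U'=|G'|/|\vp'|$. Then
\begin{equation}
|v-v'|\le(1+U+U')\,\frac{|Y-Y'|}{\max(|\vp|,|\vp'|)} . \tag{22}
\end{equation}
By symmetry we may suppose $|\vp|\ge|\vp'|$. We write
\[
i(v_n-v_n')=(G_n-G_n')^\dagger\frac{\vp}{|\vp|^2}
+G_n'^\dagger\Bigl(\frac{\vp}{|\vp|^2}-\frac{\vp'}{|\vp'|^2}\Bigr).
\]
The vector in the last bracket has length exactly
$|\vp-\vp'|/(|\vp||\vp'|)$, and Eq.~(22) follows.

Now take two admissible solutions with the same initial state. Their Hamilton
functions may differ, and primes refer to the second one. Put
$\delta=\|Y-Y'\|_T$. For each solution take any law of trajectories with the
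correct marginals. Draw a common initial point from $w_0$, and then draw two
paths $X_t,X_t'$ independently from the two conditional laws.
Let $D=|X_t-X_t'|$. Almost surely, for almost all $t$, neither $\vp(X)$ nor
$\vp'(X')$ vanishes, and $g$ is finite at both points. Eq.~(21) gives
\[
|Y(X)-Y'(X')|\le D\,\bigl(g(X)+g(X')\bigr)+|Y-Y'|(X').
\]
We insert this into Eq.~(22). The maximum in the denominator allows us to
divide each term by the amplitude at its own point. For any $\eta>0$ we get
\[
\frac{d}{dt}\ln\Bigl(1+\frac D\eta\Bigr)\le
\bigl(1+U(X)+U'(X')\bigr)
\Bigl(\frac{g(X)}{|\vp(X)|}+\frac{g(X')}{|\vp'(X')|}
+\frac{|Y-Y'|(X')}{\eta\,|\vp'(X')|}\Bigr).
\]
The point $X_t$ has the distribution $|\vp_t|^2d\gamma$. Any quotient
$|u(X_t)|/|\vp_t(X_t)|$ therefore has mean square at most $\|u\|^2$, and the
same holds for the primed quantities. Integration over time and the Schwarz
inequality give
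\begin{equation}
\E\,\sup_{t\le T}\ln\Bigl(1+\frac D\eta\Bigr)\le
\bigl(\sqrt T+\|G\|_T+\|G'\|_T\bigr)
\Bigl(2\|g\|_T+\frac\delta\eta\Bigr). \tag{23}
\end{equation}

If the two solutions coincide, then $\delta=0$, and the limit $\eta\to0$ forces
$X=X'$ almost surely. Two independent samples agree almost surely only if both
of their laws are the same point mass. Hence the law of the trajectories is
unique, and the initial point determines the path.

If $\delta>0$, we choose $\eta=\delta$ and obtain the stability estimate
\begin{equation}
{\rm Prob}\Bigl(\sup_{t\le T}|X_t-X_t'|>\varepsilon\Bigr)\le
\frac{\bigl(\sqrt T+2\|G\|_T+\delta\bigr)\bigl(2\|g\|_T+1\bigr)}
{\ln(1+\varepsilon/\delta)} . \tag{24}
\end{equation}
For example, in case (c) let the primed solution keep only the first $L$
couplings $g_n$. The Dyson series converges term by term as $L\to\infty$, under
a summable bound, and $G_n=j_n^\dagger\vp$. Thus $\delta\to0$, and the
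trajectories of the truncated models converge in probability, uniformly on
$[0,T]$, to those of the full field.

\begin{thebibliography}{99}
\bibitem{Ale} I.V.Aleksandrov, Z.Naturf. {\bf 36a}, 902 (1981).
\bibitem{BouTra} W.Boucher and J.Traschen, Phys.Rev. D {\bf 37}, 3522 (1988).
\bibitem{Opp} J.Oppenheim, Phys.Rev. X {\bf 13}, 041040 (2023);
I.Layton and J.Oppenheim, PRX Quantum {\bf 5}, 020331 (2024).
\bibitem{Dio} L.Di\'osi, {\it A True Equation to Couple Classical and Quantum
Dynamics\/}, quant-ph/9510028 (1995).
\bibitem{DGS} L.Di\'osi, N.Gisin, and W.T.Strunz, Phys.Rev. A {\bf 61}, 022108
(2000); quant-ph/9902069.
\bibitem{Sko} R.T.Skodje, H.W.Rohrs, and J.VanBuskirk, Phys.Rev. A {\bf 40},
2894 (1989); M.Veronez and M.A.M.de~Aguiar, {\it Phase space flow in the Husimi
representation\/}, arXiv:1306.1502.
\bibitem{TyaFri} M.Tyagi and S.Friederich, arXiv:2510.15628.
\bibitem{LLL} J.Mart\'inez and M.Stone, Int.J.Mod.Phys. B {\bf 7}, 4389 (1993);
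R.Rajaraman and S.L.Sondhi, cond-mat/9406020.
\bibitem{GamWis} J.Gambetta and H.M.Wiseman, Phys.Rev. A {\bf 68}, 062104
(2003); quant-ph/0307078.
\bibitem{Dru} P.D.Drummond, Phys.Rev.Research {\bf 3}, 013240 (2021).
\bibitem{FriTya} S.Friederich and M.Tyagi, arXiv:2603.28983.
\bibitem{Bar} V.Bargmann, Commun.Pure Appl.Math. {\bf 14}, 187 (1961).
\bibitem{Hor} L.H\"ormander, Acta Math. {\bf 113}, 89 (1965).
\bibitem{GolPau} F.Golse and T.Paul, Arch.Ration.Mech.Anal. {\bf 223}, 57
(2017).
\bibitem{CotHer} J.Cotler and F.Hern\'andez, {\it An Egorov Theorem for
Wasserstein Distances\/}, arXiv:2509.07185.
\bibitem{NMQSD} L.Di\'osi, N.Gisin, and W.T.Strunz, Phys.Rev. A {\bf 58}, 1699
(1998).
\bibitem{AmbTre} L.Ambrosio and D.Trevisan, Anal.PDE {\bf 7}, 1179 (2014);
arXiv:1402.4788.
\bibitem{ABT} L.Ambrosio, E.Bru\`e, and D.Trevisan, {\it Lusin-type
approximation of Sobolev by Lipschitz functions, in Gaussian and
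RCD$(K,\infty)$ spaces\/}, arXiv:1712.06315.
\bibitem{CriDeL} G.Crippa and C.De~Lellis, J.Reine Angew.Math. {\bf 616}, 15
(2008).
\end{thebibliography}
\end{document}
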